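\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\begin{document}
\title[Higher homotopy commutativity of localized Lie groups]{A short proof of the higher homotopy commutativity of localized Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasui, Kishimoto and Tsutaya proved that a compact connected Lie group of type $\{n_1,\ldots,n_\ell\}$ becomes a Sugawara $C_k$-space when localized at a prime $p>kn_\ell$.
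We give a short proof of this theorem.
Attaching one layer of cells to the $k$-th projective space, as dictated by the bar complex, leaves homology only in even degrees at most $2kn_\ell$, and then every obstruction vanishes.
The same construction gives their commutativity results for gauge groups.
\end{abstract}
\maketitle

\section{Introduction}
\label{section_intro}

Let $G$ be a compact connected Lie group.
Its rational cohomology is an exterior algebra on generators of degrees $2n_1-1\le\cdots\le2n_\ell-1$, and $\{n_1,\ldots,n_\ell\}$ is called the \textit{type} of $G$.
McGibbon \cite{McG84} showed that $G_{(p)}$ is homotopy commutative for $p>2n_\ell$.
Saumell \cite{Sau95} extended this by showing that $G_{(p)}$ is a $C_k$-space in the sense of Williams \cite{Wil69} for $p>kn_\ell$.

A stronger condition is due to Sugawara \cite{Sug61} and McGibbon \cite{McG89}: a topological group is a \textit{Sugawara $C_k$-space} if its multiplication is an $A_k$-map.
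The aim of this paper is to give a simple proof of the main theorem of Hasui, Kishimoto and Tsutaya \cite[Theorem 1.2]{HKT}.

\begin{thm}
\label{thm_main}
Let $G$ be a compact connected Lie group of type $\{n_1,\ldots,n_\ell\}$, let $k\ge1$, and let $p>kn_\ell$ be a prime.
Then $G_{(p)}$ is a Sugawara $C_k$-space.
\end{thm}

By Stasheff's criterion, one has to construct a map from the projective space $B_k(G\times G)$ to $BG_{(p)}$.
The odd homotopy groups of the target vanish below degree $2p$.
The difficulty is that the source has homology of both parities, and in degrees far beyond this range.

The proof in \cite{HKT} overcomes this by changing the multiplication.
It puts $A_{p-1}$-forms on odd spheres, shows that $G_{(p)}$ is $A_k$-equivalent to a product of such spheres, and compares the projective space of a product of $A_k$-spaces with a union of products of projective spaces.
This comparison passes back and forth between $A_k$-forms and $A_k$-structures.
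Kishimoto and Miyauchi \cite{KM} refined the same method to study the Harris decomposition.

We keep the group and attach cells to its projective space.
If a group $K$ is, as a space, a product of odd spheres, then $B_{k+1}K$ is obtained from $B_kK$ by coning off a wedge of spheres.
We cone off only enough spheres to kill the boundaries in the $k$-th term of the bar complex.
The homology that remains is $\Tor_{\le k}$ of an exterior algebra, so it lies in small even degrees (Proposition \ref{prp_reduction}).
Theorem \ref{thm_main} follows by taking $K=G_{(p)}\times G_{(p)}$.
We need no multiplications on spheres, no $A_k$-structures, and no comparison theorem for projective spaces of products.

The construction has close precedents.
Iwase \cite{Iwa84} and Hemmi \cite{Hem94} separated a truncated polynomial algebra from the rest of the cohomology of a projective space, and Hemmi introduced modified projective spaces in this connection.
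Rationally, a Ganea space agrees up to a wedge of spheres with the realization of a truncated Sullivan model \cite{FH82}; see also \cite{ST97}.
Proposition \ref{prp_reduction} should be viewed as an elementary $p$-local form of these ideas.
The final obstruction argument with even cells is the one used in \cite{McG84,Sau95,HKT}.

For a principal $G$-bundle $P$, let $\mathcal{G}(P)$ be its gauge group and put $\mathcal{G}(P)_{(p)}=\Omega(B\mathcal{G}(P)_{(p)})$.
Proposition \ref{prp_reduction} also gives the following result, which contains \cite[Theorems 1.3(1), 1.5 and 1.6]{HKT}.
Here $\cat$ is the normalized Lusternik--Schnirelmann category.

\begin{thm}
\label{thm_gauge}
Let $G$ be a compact connected Lie group of type $\{n_1,\ldots,n_\ell\}$, and let $P$ be a principal $G$-bundle over a connected finite complex $B$.
Then $\mathcal{G}(P)_{(p)}$ is a Sugawara $C_k$-space in each of the following cases:
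\begin{enumerate}
\item $p>(\cat B+k)n_\ell$;
\item $B=S^{2r}$ with $r\ge1$, and $p\ge kn_\ell+r$.
\end{enumerate}
\end{thm}

The non-commutativity results of \cite{HKT} are separate statements and are not treated here.

Section \ref{section_An} lists the standard facts on $A_k$-maps and projective spaces that we use.
Section \ref{section_reduction} constructs the reduced projective space.
Theorem \ref{thm_main} is proved in Section \ref{section_main}, and Theorem \ref{thm_gauge} in Section \ref{section_gauge}.

\section{$A_k$-maps and projective spaces}
\label{section_An}

Spaces are compactly generated, well-pointed and of CW homotopy type.
Homology has coefficients in $\Zp$.
When convenient, we replace a loop space by an equivalent topological group, using Kan's loop group.
In particular, $G_{(p)}$ is a topological group with classifying space $(BG)_{(p)}$.

We use Stasheff's notion of an $A_k$-map between topological groups \cite{Sta63}.
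Every based map is an $A_1$-map, and an $A_k$-map with $k\ge2$ is an $H$-map.
A map homotopic to an $A_k$-map is an $A_k$-map.
The same holds for composites and products of $A_k$-maps, and for homotopy inverses of $A_k$-equivalences \cite{IM89}, \cite[Section 4]{Tsu16}.
Hence being a Sugawara $C_k$-space is invariant under $A_k$-equivalence.

For a topological group $K$, the bar construction $BK$ is filtered by the projective spaces
\[
	\ast=B_0K\subset\Sigma K=B_1K\subset B_2K\subset\cdots.
\]
We use three classical facts about them \cite{Sta63,RS65}.
For (c), see also \cite{IM89} or the main theorem of \cite{Tsu16}.
\begin{enumerate}
\item[(a)]
Up to homotopy equivalence under $B_kK$, the space $B_{k+1}K$ is the mapping cone of a map $E_kK\to B_kK$, where $E_kK\simeq\Sigma^kK^{\wedge(k+1)}$.
\item[(b)]
If $H_\ast(K)$ is free, then the modules
\[
	V_j=H_\ast(B_jK,B_{j-1}K)\cong(\Sigma\tilde H_\ast(K))^{\otimes j},
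\]
with the boundary maps $d\colon V_j\to V_{j-1}$ of the triples, form the reduced bar complex of the Pontryagin algebra $H_\ast(K)$.
Its homology at $V_j$ is
\[
	T_j=\Tor_j^{H_\ast(K)}(\Zp,\Zp),
\]
which we grade by total degree.
\item[(c)]
(Stasheff's criterion.)
A based map $K\to\Omega Y$ is an $A_k$-map if and only if its adjoint $\Sigma K\to Y$ extends over $B_kK$.
\end{enumerate}

\section{Reduction of the projective space}
\label{section_reduction}

In this section and the next, $p$ is odd and all spheres are localized at $p$.
For maps $a_i\colon X_i\to K$ into a group, $a_1\cdots a_\ell$ denotes the map $X_1\times\cdots\times X_\ell\to K$ given by $(x_1,\ldots,x_\ell)\mapsto a_1(x_1)\cdots a_\ell(x_\ell)$.

\begin{dfn}
A topological group $K$ is \textit{regular} if there are based maps $\epsilon_i\colon S^{2n_i-1}\to K$ $(1\le i\le\ell)$ such that $\epsilon_1\cdots\epsilon_\ell$ is a homotopy equivalence.
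We call the $\epsilon_i$ \textit{generators} of $K$.
\end{dfn}

If $G$ is a compact connected Lie group of type $\{n_1,\ldots,n_\ell\}$ and $p>n_\ell$, then $G_{(p)}$ is regular with these $n_i$.
Indeed, Serre \cite{Ser53} and Kumpel \cite{Kum65} proved that $G_{(p)}\simeq\prod_iS^{2n_i-1}$ when $G$ is simple and simply connected.
A general $G$ is finitely covered by a product of such groups and a torus, with kernel of order divisible only by primes at most $n_\ell$, so the same equivalence holds.
Let the $\epsilon_i$ be its restrictions to the factors.
Then $\epsilon_1\cdots\epsilon_\ell$ induces the same isomorphism on homotopy groups.

We say that a graded $\Zp$-module is \textit{even of dimension $\le 2r$} if it is free and concentrated in even degrees at most $2r$.
The relative homology of a map is defined using its mapping cylinder.

\begin{lem}
\label{lem_extension}
Let $K$ be regular, and let $A\to Y$ be a map of connected spaces such that $H_\ast(Y,A)$ is even of dimension $\le2p$.
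Then every map $A\to BK$ extends over $Y$ up to homotopy.
\end{lem}

\begin{proof}
Since $BK$ is simply connected and $p$-local, the obstructions lie in
\[
	H^i(Y,A;\pi_{i-1}(BK))\cong\Hom(H_i(Y,A),\pi_{i-2}(K)).
\]
By Serre \cite{Ser53}, $\pi_j(S^{2n-1})=0$ for $2n-1<j<2n+2p-4$.
Also $\pi_j(S^1)=0$ for $j\ne1$.
Thus $\pi_j(K)=0$ for even $j\le2p-2$, and all the obstruction groups vanish.
\end{proof}

\begin{prp}
\label{prp_reduction}
Let $K$ be regular with generators $\epsilon_i\colon S^{2n_i-1}\to K$, let $n=\max_in_i$, and let $k\ge1$.
Put $W=\bigvee_iS^{2n_i}$, and let $w\colon W\to\Sigma K\subset B_kK$ have components $\Sigma\epsilon_i$.
Then the inclusion $B_kK\to BK$ extends over a space $Q_kK\supset B_kK$ such that $\tilde H_\ast(Q_kK)$ and $H_\ast(Q_kK,W)$ are even of dimension $\le2kn$.
\end{prp}

\begin{proof}
We first compute $T_j$.
Let $u_i\in H_{2n_i-1}(K)$ be the Hurewicz image of $\epsilon_i$.
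By regularity, the monomials $u_{i_1}\cdots u_{i_s}$ with $i_1<\cdots<i_s$ form a basis of $H_\ast(K)$, and the $u_i$ span the primitives.
The graded commutator $u_iu_j+u_ju_i$ is primitive of even degree, so it is zero.
Hence $H_\ast(K)$ is the exterior algebra on the $u_i$.

For a single generator $u_i$, the resolution by repeated multiplication by $u_i$ shows that $\Tor_j$ is free of rank one, in total degree $2jn_i$.
By the K\"unneth theorem, $T_j$ is free with one generator of degree $2(j_1n_1+\cdots+j_\ell n_\ell)$ for each tuple of nonnegative integers with $j_1+\cdots+j_\ell=j$.
In particular,
\begin{equation}
\label{eq_tor}
	T_j\text{ is even of dimension }\le2jn,
\end{equation}
and the classes $[u_i]$ form a basis of $T_1$.

Next we attach the cells.
The image $dV_{k+1}\subset V_k$ is free, so there is a graded submodule $M\subset V_{k+1}$ that $d$ maps isomorphically onto $dV_{k+1}$.
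The suspension of a product of spheres is a wedge of spheres.
Since $k\ge1$, it follows that $E_kK\simeq\Sigma^kK^{\wedge(k+1)}$ is a wedge of spheres, and so its Hurewicz map is onto.
By (a) we have $V_{k+1}\cong\tilde H_\ast(\Sigma E_kK)$.
Representing a homogeneous basis of $M$ by spheres, we obtain a wedge of spheres $J$ and a map $J\to E_kK$ that identifies $\tilde H_\ast(\Sigma J)$ with $M$.
Define
\[
	Q_kK=B_kK\cup CJ
\]
to be the mapping cone of the composite $J\to E_kK\to B_kK$.
By (a), the identity of $B_kK$ extends to a map $Q_kK\to B_{k+1}K\subset BK$.

Filter $Q_kK$ by $B_0K\subset\cdots\subset B_kK\subset Q_kK$.
The map to $B_{k+1}K$ identifies the first page of the homology spectral sequence with the subcomplex
\[
	0\to M\xrightarrow{d}V_k\xrightarrow{d}V_{k-1}\to\cdots\to V_0\to0
\]
of the bar complex.
By the choice of $M$, the second page is $T_0\oplus\cdots\oplus T_k$.
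It lies in even degrees by \eqref{eq_tor}, so the spectral sequence collapses.
Thus $\tilde H_\ast(Q_kK)$ has a filtration with free quotients $T_1,\ldots,T_k$.
The map $w$ sends the fundamental classes of $W$ to the basis $[u_i]$ of the bottom term $T_1$.
Therefore
\[
	\tilde H_\ast(Q_kK)\cong T_1\oplus\cdots\oplus T_k,
	\qquad
	H_\ast(Q_kK,W)\cong T_2\oplus\cdots\oplus T_k,
\]
and \eqref{eq_tor} completes the proof.
\end{proof}

For example, if $K=\SU(3)_{(p)}$ and $k=1$, then $B_1K\simeq S^4\vee S^6\vee S^9$.
One attaches a single $10$-cell, which kills $[u_1u_2]$, and $Q_1K\simeq S^4\vee S^6$.

\section{Proof of Theorem \ref{thm_main}}
\label{section_main}

There is nothing to prove for $k=1$, so let $k\ge2$.
Then $p>2n_\ell$, so $p$ is odd and $G_{(p)}$ is regular.
Write $G$ for $G_{(p)}$, let $\epsilon_1,\ldots,\epsilon_\ell$ be generators, and let $m\colon G\times G\to G$ be the multiplication.
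The group $K=G\times G$ is regular with generators
\[
	\eta_i=(\epsilon_i,1),\qquad\eta_{\ell+i}=(1,\epsilon_i)\qquad(1\le i\le\ell).
\]

Apply Proposition \ref{prp_reduction} to $K$.
The module $H_\ast(Q_kK,W)$ is even of dimension $\le2kn_\ell<2p$.
By Lemma \ref{lem_extension}, the map $W\to BG$ whose components are adjoint to the maps $m\circ\eta_i$ extends, up to homotopy, to a map
\[
	F\colon Q_kK\to BG.
\]
Let $f\colon K\to\Omega BG\simeq G$ be the adjoint of $F|_{\Sigma K}$.
Then $f\circ\eta_i\simeq m\circ\eta_i$ for all $i$.
Since $Q_kK$ contains $B_kK$, Stasheff's criterion shows that $f$ is an $A_k$-map.

In particular $f$ is an $H$-map, so
\[
	f\circ(\eta_1\cdots\eta_{2\ell})
	\simeq(f\circ\eta_1)\cdots(f\circ\eta_{2\ell})
	\simeq\epsilon_1\cdots\epsilon_\ell\,\epsilon_1\cdots\epsilon_\ell
	=m\circ(\eta_1\cdots\eta_{2\ell}).
\]
As $\eta_1\cdots\eta_{2\ell}$ is a homotopy equivalence, $m\simeq f$.
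Hence $m$ is an $A_k$-map.
\qed

\section{Gauge groups}
\label{section_gauge}

We now prove Theorem \ref{thm_gauge}, and may again assume $k\ge2$.
In both cases $p>kn_\ell$, so $G_{(p)}$ is regular and is a Sugawara $C_k$-space.
We write $G$ for $G_{(p)}$, but we do not localize $B$.
Let $\alpha\colon B\to BG$ be the classifying map of $P$ followed by localization, taken to be based.
By \cite{Got72} and \cite[Theorem II.3.11]{HMR75},
\[
	\mathcal{G}(P)_{(p)}\simeq\Omega\Map(B,BG)_\alpha
\]
as loop spaces, where the subscript denotes the component based at $\alpha$.

The passage from a pairing to the gauge group in the next lemma is due to Kishimoto and Kono \cite[Corollary 1.7]{KK10}, and is used in the same way in \cite{HKT}.
We include a direct argument.

\begin{lem}
\label{lem_pairing}
Suppose that there is a map $\mu\colon B_kG\times B\to BG$ that restricts to the inclusion on $B_kG$ and to $\alpha$ on $B$.
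Then $\mathcal{G}(P)_{(p)}$ is a Sugawara $C_k$-space.
\end{lem}

\begin{proof}
Give $N=\Map(B,G)$ the pointwise multiplication.
An $A_k$-form on the multiplication of $G$, applied pointwise, makes $N$ a Sugawara $C_k$-space.
So it suffices to find an $A_k$-equivalence $N\to\Omega\Map(B,BG)_\alpha$.

Let $e_b\colon N\to G$ be evaluation at $b\in B$, and consider the based map
\[
	B_kN\to\Map(B,BG)_\alpha,\qquad z\mapsto\bigl(b\mapsto\mu((B_ke_b)(z),b)\bigr).
\]
By Stasheff's criterion, the adjoint $\phi\colon N\to\Omega\Map(B,BG)_\alpha$ of its restriction to $\Sigma N$ is an $A_k$-map.

The target of $\phi$ is the space of sections of the fibration over $B$ whose fiber at $b$ is the space of loops in $BG$ based at $\alpha(b)$.
The map $\phi$ is induced on sections by the fiberwise map from $B\times G$ that sends $(b,g)$ to the loop $t\mapsto\mu(t\wedge g,b)$.
Over the basepoint this is the canonical equivalence $G\to\Omega BG$.
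Since $B$ is a connected CW complex, it is a fiber homotopy equivalence by Dold's theorem \cite{Dol63}.
Thus $\phi$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gauge}]
In both cases $\alpha$ factors up to homotopy through a connected space $D$ such that $\tilde H_\ast(D)$ is even of dimension $\le2(p-kn_\ell)$.
In case (2), take $D=B$.
In case (1), put $c=\cat B$.
Any map from a space of category at most $c$ to $BG$ lifts to the Ganea space $B_cG$ \cite{CLOT03}.
So we can take $D=Q_cG$ by Proposition \ref{prp_reduction}, or $D=\ast$ if $c=0$.

It follows that
\[
	H_\ast(Q_kG\times D,\,Q_kG\vee D)\cong\tilde H_\ast(Q_kG)\otimes\tilde H_\ast(D)
\]
is even of dimension $\le2p$.
By Lemma \ref{lem_extension}, the map $Q_kG\vee D\to BG$ extends over $Q_kG\times D$.
Composing with $B_kG\times B\to Q_kG\times D$ and using the homotopy extension property, we obtain a map $\mu$ as in Lemma \ref{lem_pairing}.
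\end{proof}

\begin{rem}
The $r$-th projective space of a compact connected Lie group has the homotopy type of a finite complex of category at most $r$.
So case (1) includes the restriction of the universal bundle to this space when $p>(r+k)n_\ell$, which is \cite[Theorem 1.3(1)]{HKT}.
\end{rem}

\end{document}
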